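\documentclass{llncs}
\usepackage[utf8]{inputenc}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\begin{document}

\title{A Short Proof of PLS-Completeness for\\ Symmetric Customer Attraction Games}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
In a symmetric customer attraction game, identical agents choose from a common list of topics, and each unit-value customer is split equally among the agents who attract her. Deng, Gan, Li, Li and Qi showed that finding a pure Nash equilibrium (PNE) of this game is PLS-complete. We give a short, self-contained proof of their theorem. It is a single reduction from local max-cut, with one agent and two topics for each vertex and no dummy agents. The exponentially large edge weights are encoded by one integral and division with remainder, and no prime numbers are used.
\end{abstract}

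\section{Introduction}
\label{Sec:Intro}

Online content providers compete for a shared audience. A creator who picks a topic reaches the viewers interested in it, but must share each viewer with every rival who reaches her too. Deng, Gan, Li, Li and Qi \cite{DGLLQ} model this competition by the \emph{customer attraction game} (CAG). In its symmetric version, the agents are identical and all customers have the same value. A pure Nash equilibrium (PNE) then always exists, and they prove that computing one is PLS-complete.

This theorem is notable because the input contains no numbers: it is just a set system and a list of agents. Local search can only be hard when its objective takes superpolynomially many values, and here these values must be made out of the shares $1,\frac12,\frac13,\dots$. The proof in \cite{DGLLQ} achieves this with prime denominators and a chain of four lemmas. How much of that machinery is needed?

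\subsection{Main Results}

We reprove the PLS-completeness theorem \cite[Theorem~2]{DGLLQ} at full strength, that is, with unit weights, unit values and a common strategy space. The only outside result we use is the PLS-completeness of local max-cut, which is also the starting point in \cite{DGLLQ}. The proof is simpler in two respects.

(1) \emph{The encoding of weights.} A pair of nodes can create an incentive of size $g_d=\frac1{d+1}-\frac1{d+2}$, so each edge weight must be written, after a common scaling, as a short signed sum of these numbers. In \cite{DGLLQ} the scale is the reciprocal of a product of primes. The prime number theorem bounds the primes, iterated use of the extended Euclidean algorithm yields partial fractions, and a further lemma converts those fractions into the $g_d$. We take the scale $\int_0^1t^k(1-t)^{k+1}\,dt$. It is visibly exponentially small, and by the binomial theorem it is already an integer combination of the $g_d$. One division for each coefficient finishes the encoding.

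(2) \emph{The reduction.} In \cite{DGLLQ}, gadget nodes get their own groups of dummy agents, the potential of the resulting asymmetric game is evaluated, and a second reduction makes the game symmetric. We let the vertex agents supply the background load for one another and write down the symmetric game directly. The verification only examines two deviations, and evaluates no harmonic sums.

\subsection{Related Work}

The closest work is that of Deng et al. \cite{DGLLQ}, and we know of no other proof of their theorem. We keep three of their ideas: the signed two-node gadget with a background load, the reduction of numerators modulo denominators with an integer correction, and the private blocks of nodes that assign roles to identical agents. The last device goes back to Fabrikant, Papadimitriou and Talwar \cite{FPT04}. The results of \cite{DGLLQ} on asymmetric and sequential games are not treated here.

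The symmetric CAG is a congestion game in the sense of Rosenthal \cite{R73}, and is close to the market sharing games of Goemans et al. \cite{GLMT04}. Gairing \cite{G09} and Elkind, Ghosh and Goldberg \cite{EGG22} prove PLS-completeness for related sharing games in which the values of the resources are part of the input.

Integrals such as $\int_0^1t^k(1-t)^k\,dt$ are a classical source of small integer combinations of unit fractions. They appear in the Gelfond--Schnirelman method (see \cite{P05}) and in Nair's lower bound on $\operatorname{lcm}(1,\dots,n)$ \cite{N82}, and we borrow the idea from there. Kraiczy and Elkind \cite{KE24} use small signed sums of unit fractions to show that local search for Proportional Approval Voting can take superpolynomially many steps.

\subsection{Roadmap}

Section~\ref{Sec:Pre} defines the game and the local max-cut problem. Section~\ref{Sec:basic} contains the whole proof. Section~\ref{Sec:conclusion} concludes.

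\section{Model and Preliminaries}
\label{Sec:Pre}

We follow the terminology of \cite{DGLLQ}.

\begin{definition}
An instance of symmetric CAG consists of a set $N$ of nodes (customers), a set $A=\{1,\dots,m\}$ of agents, and a family $\mathcal S$ of subsets of $N$, called topics, whose union is $N$. All three are listed explicitly. In a strategy profile $\vec S=(S_1,\dots,S_m)\in\mathcal S^m$, agent $i$ attracts the nodes of $S_i$. The load of node $j$ and the utility of agent $i$ are
$$c(j,\vec S)=|\{i\in A: j\in S_i\}|,\qquad U_i(\vec S)=\sum_{j\in S_i}\frac1{c(j,\vec S)}.$$
The profile is a pure Nash equilibrium if $U_i(S'_i,\vec S_{-i})\le U_i(\vec S)$ for all $i\in A$ and $S'_i\in\mathcal S$.
\end{definition}

A local search problem is in PLS \cite{JPY88} if in polynomial time one can produce a feasible solution, evaluate the integer objective, and find a better neighbor whenever there is one. A PLS-reduction maps instances forward and solutions back, both in polynomial time, so that local optima are sent to local optima.

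An instance of \emph{local max-cut} is a simple graph $G=(V,E)$ with positive integer edge weights $W(e)$ written in binary. A cut is a vector $\vec x\in\{1,-1\}^V$, and its weight is the total weight of the edges $uv$ with $x_u\ne x_v$. Flipping the sign of $x_u$ increases this weight by
$$\Delta_u(\vec x)=\sum_{v:\,uv\in E}W(uv)\,x_ux_v .$$
The task is to find a cut with $\Delta_u(\vec x)\le0$ for every $u\in V$.

\begin{theorem}[Sch\"affer and Yannakakis \cite{SY91}]\label{thm:maxcut}
Local max-cut is PLS-complete.
\end{theorem}

\section{The Symmetric Static Game}
\label{Sec:basic}

We first recall Rosenthal's potential \cite{R73},
$$\Phi(\vec S)=\sum_{j\in N}\sum_{h=1}^{c(j,\vec S)}\frac1h .$$
Deleting agent $i$ lowers $\Phi$ by exactly $U_i(\vec S)$, so $\Phi(\vec S)-U_i(\vec S)$ does not depend on $S_i$. Hence the PNEs are exactly the local maxima of $\Phi$ under changes of one agent's topic. In particular a PNE exists. The main theorem says that it is hard to find.

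\begin{theorem}[Deng et al. \cite{DGLLQ}]\label{thm:main}
The problem of computing a PNE of a symmetric CAG is PLS-complete.
\end{theorem}

\begin{proof}
The objective $m!\,\Phi$ is an integer computable in polynomial time, any profile is feasible, and a profile has at most $m|\mathcal S|$ neighbors. So the problem is in PLS.

For hardness, by Theorem~\ref{thm:maxcut} it suffices to reduce from local max-cut. For integers $d\ge0$, put
$$g_d=\frac1{d+1}-\frac1{d+2}=\frac1{(d+1)(d+2)} .$$
This is what an agent loses on a node when the number of her rivals there grows from $d$ to $d+1$. We encode the edge weights by the following lemma, whose proof comes right after the reduction.

\begin{lemma}\label{lem:expand}
For each integer $k\ge1$ there is $\lambda>0$ such that, for every integer $w\in[0,4^k]$, the number $\lambda w$ is a sum of $O(k^3)$ terms $\sigma g_d$ with $\sigma\in\{1,-1\}$ and $0\le d\le2k$. Terms may repeat, and their list can be computed in time polynomial in $k$.
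\end{lemma}

\noindent\textbf{Construction:}
Given $(V,E,W)$, let $k$ be the least positive integer with $W(e)\le4^k$ for all $e\in E$. Adding isolated vertices does not affect local optimality, so assume $|V|\ge2k+2$. Expand each $\lambda W(e)$ by Lemma~\ref{lem:expand}.

The game has $|V|$ agents. Each vertex $u$ contributes two topics $T_u^{1}$ and $T_u^{-1}$ to the common strategy space, and these are filled as follows.
\begin{itemize}
\item \emph{Pairs.} For each edge $uv$, with its endpoints in a fixed order, and each term $\sigma g_d$ in the expansion of $\lambda W(uv)$, create two new nodes $q^{1},q^{-1}$. For $\tau=\pm1$, put $q^{\tau}$ into $T_u^{\tau}$ and $T_v^{\sigma\tau}$. Then choose any $d$ vertices other than $u$ and $v$, the \emph{spectators} of this pair, and put both nodes into both topics of every spectator.
\item \emph{Blocks.} Let $Q$ be the set of all nodes in pairs, and let $M=2|Q|+1$. For each vertex $u$, create a block $B_u$ of $M$ new nodes and put it into both $T_u^{1}$ and $T_u^{-1}$.
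\end{itemize}
Since $|Q|=O(k^3|E|)$ and $k$ is at most the input length, this symmetric CAG is built in polynomial time. We map a profile to the cut $\vec x$ with $x_u=1$ if some agent chooses $T_u^{1}$, and $x_u=-1$ otherwise. Fix a PNE; we show that its cut is locally optimal.

\medskip
\noindent\textbf{Each block is attracted by exactly one agent:}
Every topic contains one block and misses the others, and there are as many agents as blocks. So if the claim fails, some block $B_u$ is attracted by nobody, while two agents share another block. Either of them earns at most $M/2+|Q|<M$, and would earn at least $M$ by moving to $T_u^{1}$. This contradicts equilibrium.

We may therefore name the agents by the vertices, so that agent $u$ plays $T_u^{x_u}$.

\medskip
\noindent\textbf{The cut is locally optimal:}
Suppose agent $u$ switches to $T_u^{-x_u}$. She keeps all of $B_u$. From a pair whose edge does not contain $u$, she attracts the same nodes as before (both or neither), so her income from it is unchanged.

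Now take a pair created for a term $\sigma g_d$ of an edge $uv$. Each endpoint attracts exactly one of its two nodes, and they attract the same one if and only if $\sigma x_ux_v=1$. The only other agents on these nodes are the $d$ spectators, who attract both. So $u$ earns $\frac1{d+2}$ from the pair if $\sigma x_ux_v=1$, and $\frac1{d+1}$ if $\sigma x_ux_v=-1$. The switch exchanges the two cases, and thus changes her income from the pair by $\sigma g_d\,x_ux_v$.

The terms $\sigma g_d$ of the edge $uv$ add up to $\lambda W(uv)$, so her total gain is
$$\sum_{v:\,uv\in E}\lambda W(uv)\,x_ux_v=\lambda\,\Delta_u(\vec x).$$
In a PNE this gain is not positive. As $\lambda>0$, we get $\Delta_u(\vec x)\le0$ for every $u$. \qed
\end{proof}

\begin{proof}[of Lemma~\ref{lem:expand}]
Write $t^k(1-t)^k=\sum_{d=k}^{2k}a_dt^d$, where $a_d=(-1)^{d-k}\binom{k}{d-k}$. Since $g_d=\int_0^1t^d(1-t)\,dt$, we can define
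$$\lambda=\int_0^1t^k(1-t)^{k+1}\,dt=\sum_{d=k}^{2k}a_d\,g_d .$$
From $0<t(1-t)\le\frac14$ and $1-t<1$ on $(0,1)$ we get $0<\lambda<4^{-k}$.

Divide each $wa_d$ by the integer $1/g_d=(d+1)(d+2)$, obtaining a quotient $b_d\in\mathbb Z$ and a remainder $r_d$ with $0\le r_d<1/g_d$. With $b=\sum_d b_d$, this gives
$$\lambda w=b+\sum_{d=k}^{2k}r_d\,g_d .$$
The left side lies in $[0,1)$ and the last sum lies in $[0,k+1)$, so the integer $b$ satisfies $-k\le b\le0$. As $g_0=\frac12$, the number $\lambda w$ is the sum of $2|b|$ copies of $-g_0$ and $r_d$ copies of $g_d$ for each $d=k,\dots,2k$. These are at most $2k+(k+1)(2k+1)(2k+2)=O(k^3)$ terms. Listing them takes $k+1$ binomial coefficients and $k+1$ divisions, all on integers of $O(k)$ bits. \qed
\end{proof}

\begin{example}
For $k=2$ we have $\lambda=g_2-2g_3+g_4=\frac1{12}-\frac2{20}+\frac1{30}=\frac1{60}$. For $w=13$, dividing $13,-26,13$ by $12,20,30$ gives the quotients $1,-2,0$ and the remainders $1,14,13$. Hence $b=-1$ and $\frac{13}{60}=g_2+14g_3+13g_4-2g_0$.
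\end{example}

\section{Conclusions and Future Work}
\label{Sec:conclusion}

The PLS-completeness of symmetric CAG follows from one direct reduction and one elementary fact: an exponentially small integer combination of the $g_d$ stays such a combination when multiplied by an edge weight, and division with remainder then makes its coefficients small.

The reduction uses the equal-sharing rule in an essential way, since the division step needs each $1/g_d$ to be a small integer. It would be interesting to determine for which other sharing rules the unit-value game remains PLS-complete.

\end{document}
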